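# Optimal Contraction of Tree Tensor Networks Is NP-Hard, With or Without Outer Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of evaluating a tensor network depends on the order in which its tensors are multiplied. For a chain of matrices, the cheapest order is found by a textbook dynamic program. For trees, polynomial algorithms are known for minimizing the most expensive step and for finding the best linear order. The direct generalization of the matrix chain problem, minimizing total cost over all orders of contracting the edges of a tree, has to our knowledge remained open. We prove that it is NP-hard and has no FPTAS unless P = NP. This holds even if every tensor has at most three indices and all dimensions are polynomially bounded, and it holds whether or not outer products are allowed. The difficulty is caused by open indices. If only $k$ of the $n$ tensors carry them, an optimal order without outer products can be found in time $n^k$ times a polynomial.

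## 1 Introduction

A tensor network describes a large array as a sum of products of small ones. The array is recovered by repeatedly replacing two tensors by their product, summed over the indices they share. Every order of these contractions gives the same result, but the number of multiplications can differ by an exponential factor. Choosing the order is therefore a basic task in many-body physics, quantum circuit simulation and numerical linear algebra (Markov and Shi, 2008; Pfeifer et al., 2014; Gray and Kourtis, 2021).

Finding the cheapest order is NP-hard for general networks (Lam et al., 1997) and easy for matrix chains (Godbole, 1973). Between these cases lie trees, which include the tree tensor network states of physics (Shi et al., 2006) and the hierarchical formats of numerical analysis (Hackbusch and Kühn, 2009). Their tensors typically have two or three indices. As with matrix chains, one usually contracts only tensors that share an index, and so avoids *outer products*. This paper determines the complexity of the problem in that setting.

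### 1.1 Contributions

First, we show that minimizing the total cost of contracting a tree is NP-hard. The tensors in our instances have at most three indices and polynomially many entries. One reduction covers both the problem without outer products and the problem with them. It has an inverse-polynomial gap, so it also excludes a fully polynomial-time approximation scheme (FPTAS).

Second, we identify the depth at which hardness begins. Without outer products, stars are known to be tractable. We show that trees of depth two are hard. Hardness also persists when open indices occur only at the leaves.

Third, we give an exact algorithm for the problem without outer products. It runs in polynomial time whenever a bounded number of tensors carry open indices, regardless of the number of leaves and the degrees. This includes every tree that evaluates to a scalar, a vector or a matrix.

### 1.2 A motivating example

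The decisions made in different branches of a tree interact, even in a network of five tensors.

**Example 1.** A central tensor has an open index of dimension 100 and two identical branches. In branch $i$, a bond of dimension 4 leads to a tensor $a_i$ with an open index of dimension 2. A bond of dimension 2 joins $a_i$ to a matrix $b_i$, whose open index has dimension 3. The center has $N=1600$ entries.

A branch can be absorbed *whole*, after multiplying $a_i$ by $b_i$ at cost 48. It can also be *split*, so that $a_i$ is absorbed first and $b_i$ later. The best orders without outer products cost

- $6N+9N+96=24096$ if both branches are whole;
- $4N+4N+3N+4.5N=24800$ if both are split;
- $4N+6N+4.5N+48=23248$ if exactly one is split.

Thus the optimum treats identical branches differently.

Splitting a branch costs an extra step, but it postpones the growth of the central tensor. The value of that delay depends on what the other branches do. Our reduction turns this dependence into a system of exact covering constraints.

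### 1.3 Related work

The closest work concerns trees. Xu et al. (2019) give a polynomial algorithm for minimizing the cost of the most expensive contraction. Stoian et al. (2024) minimize total cost in polynomial time over *linear* orders without outer products, in which one growing tensor absorbs the input tensors one at a time. They adapt the join ordering algorithm of Ibaraki and Kameda (1984). Example 1 shows that linear orders need not be optimal. Xu et al. (2023) prove NP-hardness of total cost on trees in a model that allows outer products. We know of no earlier hardness result for trees without outer products, or for trees whose tensors have boundedly many indices and polynomially bounded dimensions.

Our analysis uses two known ideas. To first order, absorbing branches is a weighted completion time problem on one machine. Lemma 2 below is the rule of Smith (1956), written in the sum-of-squares form familiar from Skutella and Woeginger (2000). Splitting a branch resembles paying to shorten a job, a scheduling problem shown NP-hard in the ordinary sense by Wan et al. (2001) and Hoogeveen and Woeginger (2002).

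The second idea is to balance multiplicative factors against an additive term so that the optimum lies at a prescribed subset sum. Goldberg and Rudolf (2020) use this for all-or-nothing subset selection. Finster et al. (2022) use it for pooled testing, with an inverse-polynomial gap that excludes an FPTAS. Here it is applied to many nested sums at once.

### 1.4 Organization

Section 2 defines the problem. Section 3 presents the hardness results and Section 4 the algorithms. Section 5 lists open questions. Complete proofs are in the Appendix.

## 2 Model

A *tree tensor network* $G$ is a tree on a set $V$ of $n$ *tensors*. Its edges are called *bonds*. A tensor may also carry *open indices*. Every bond and every open index has an integer *dimension*, which is at least 2. The *order* of a tensor is its number of bonds and open indices.

The *indices of a set* $S\subseteq V$ are the open indices of its members together with the bonds that have exactly one end in $S$. We write $\operatorname{size}(S)$ for the product of their dimensions. For disjoint sets $P,Q$, let $b(P,Q)$ be the product of the dimensions of the bonds between them. Contracting $P$ with $Q$ *sums* these bonds and costs

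$$
\operatorname{cost}(P,Q)=\operatorname{size}(P\cup Q)\cdot b(P,Q). \tag{1}
$$

Equivalently, the cost is the product of the dimensions of all distinct indices of $P$ and $Q$. This is the standard count of scalar multiplications. The contraction is an *outer product* if no bond joins $P$ to $Q$.

A *contraction order* is a rooted binary tree whose leaves are the tensors. We identify each node with the set of tensors below it. The cost of the order is the sum of (1) over its internal nodes, where $P$ and $Q$ are the two children. An order is *connected* if it has no outer product. This is equivalent to every node being a connected subset of $G$.

Let $\mathrm{OPT}(G)$ be the least cost of a connected order and $\mathrm{OPT}^*(G)$ the least cost of any order. Clearly $\mathrm{OPT}^*(G)\le \mathrm{OPT}(G)$. The two decision problems ask whether these values are at most a given integer $K$, written in binary. Both lie in NP, since the cost of an order can be computed in polynomial time.

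## 3 The complexity of contracting a tree

### 3.1 Tensors of order three

**Theorem 1.** [Proof in Appendix A.5] *Deciding whether $\mathrm{OPT}(G)\le K$ is NP-complete, and so is deciding whether $\mathrm{OPT}^*(G)\le K$. Both statements hold for tree tensor networks in which every tensor has order at most three and every dimension is bounded by a fixed polynomial in $n$.*

**Proof idea.** We reduce from a problem in which each edge of a weighted graph on vertices $1,\dots,L$ must be assigned to one of its endpoints, so that every vertex receives a prescribed weight.

The network has a path of *core* tensors joined by large bonds. For each edge it has one branch shaped as in Example 1. The dimensions force any cheap order to assemble the core first and then to absorb material from one branch at a time.

Consider an edge of weight $w$ with endpoints $\ell<h$, and let $\varepsilon$ be small. Absorbing only the first tensor of its branch enlarges the core by a factor of about $1+\varepsilon w\ell$. Absorbing the whole branch enlarges it by about $1+\varepsilon wh$. So the choice between splitting and not splitting selects an endpoint.

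Let $x_j$ be the weight assigned to vertices $j,\dots,L$. The term of order $\varepsilon$ in the cost is $\frac12\sum_j x_j^2$ plus a separate charge for each edge. We control these charges through the bond inside each branch. We choose them to complete the square, leaving a constant plus $\frac12\sum_j(x_j-\tau_j)^2$, where $\tau_j$ is the prescribed value of $x_j$.

The sum of squares is an integer, so it is either zero or at least one. This gives a gap.

**Corollary 1.** [Proof in Appendix A.5] *Unless $\mathrm P=\mathrm{NP}$, neither minimization problem has an FPTAS, even on the networks of Theorem 1.*

### 3.2 Restricted shapes

**Corollary 2.** [Proof in Appendix A.6] *With polynomially bounded dimensions, both problems are NP-complete, and have no FPTAS unless $\mathrm P=\mathrm{NP}$, on each of the following classes:*

1. *trees in which every tensor is within distance two of a root;*
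2. *trees in which every tensor has order at most three and only leaves carry open indices.*

For connected orders, the depth in the first class is best possible unless P = NP. Every connected order of a star is linear, so stars are solved by the algorithm of Stoian et al. (2024).

## 4 Finding optimal contraction orders

The obvious dynamic program has one state for each connected subset. A tree with many leaves has exponentially many such subsets. The next result shows that only leaves with open indices need to be counted.

**Theorem 2.** [Proof in Appendix B.1] *If at most $k$ tensors of $G$ carry open indices, an optimal connected order can be computed in time $n^k$ times a polynomial in the input length.*

**Proof idea.** A leaf without open indices is a vector. Absorbing a vector at least halves the size of its neighbor, so the cost of absorbing several vectors is bounded by a geometric sum. An exchange argument shows that this cost is always recovered at the next contraction. Hence all branches without open indices can be removed greedily. The remaining tree has at most $k$ leaves.

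The instances of Theorem 1 have small input tensors but exponentially large optimal cost. Superpolynomial cost is unavoidable in such a theorem unless NP has quasi-polynomial algorithms.

**Proposition 1.** [Proof in Appendix B.2] *For $K\ge2$, both decision problems can be solved in time $n^{O(\log K)}$ times a polynomial in the input length.*

## 5 Discussion

The tractability of matrix chains does not extend to trees, even for tensors of order three. Neither outer products nor exponentially large dimensions are needed for hardness. For connected orders, an unbounded number of open indices is needed.

Three questions remain open. Our gap is inverse polynomial, so it leaves room for a polynomial-time approximation scheme. Our dimensions grow with $n$, and we do not settle the case of constant dimensions. Finally, we do not know whether the factor $n^k$ in Theorem 2 can be replaced by a function of $k$ alone.

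# Appendix

## A Proofs for Section 3 (Complexity)

### A.1 An orientation problem

**Problem 1 (Exact Orientation).** The input is a graph on the vertices $1,\dots,L$ with edges $e=1,\dots,m$, where $m\ge 8$. Edge $e$ has endpoints $\ell_e<h_e$ and weight $w_e\in\{1,3\}$. Each vertex $v$ has an integer demand $t_v\ge0$, and $\sum_v t_v=\sum_e w_e=:W$. An *orientation* $y$ chooses an endpoint $y_e\in\{\ell_e,h_e\}$ for each edge. It is *exact* if $\sum_{e:\,y_e=v}w_e=t_v$ for all $v$. Does an exact orientation exist?

**Lemma 1.** *Exact Orientation is NP-hard.*

*Proof.* We reduce from Exact Cover by 3-Sets, which is NP-complete (Garey and Johnson, 1979). It asks whether a given family of $s$ triples contains a partition of a universe of $3q$ elements. We may assume $s\ge\max\{q,2\}$.

Create a vertex of demand 1 for each element, a vertex of demand 3 for each triple, and a vertex $z$ of demand $3(s-q)$. Number the vertices arbitrarily. Join each triple to its three elements by edges of weight 1, and to $z$ by an edge of weight 3. There are $4s\ge8$ edges. The total weight and total demand both equal $6s$.

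A triple meets its demand in exactly two ways. It can take its heavy edge and give its three light edges to its elements, in which case we call it *chosen*. Or it can take its light edges and give its heavy edge to $z$. Every element meets its demand if and only if the chosen triples partition the universe. In that case $q$ triples are chosen, so $z$ also meets its demand. ∎

Fix an instance and put $\beta=WL$. For $1\le j\le L$ and an orientation $y$, define

$$
x_j(y)=\sum_{e:\,y_e\ge j}w_e,\qquad \tau_j=\sum_{v\ge j}t_v,\qquad \Delta(y)=\sum_{j=1}^L\bigl(x_j(y)-\tau_j\bigr)^2 .
$$

Then $\Delta(y)$ is a nonnegative integer, and it is zero exactly when $y$ is exact. Next define

$$
g_e(v)=w_e\sum_{j=1}^{v}\tau_j+\tfrac12w_e^2v,\qquad
\pi_e=g_e(h_e)-g_e(\ell_e),\qquad
F=\sum_e g_e(h_e)-\tfrac12\sum_j\tau_j^2 .
$$

Since $\tau_j\le W$, $w_e\le3$ and $W\ge8$, we have $0\le g_e(v)\le2\beta w_e$. Hence

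$$
\tfrac12w_e\le\pi_e\le2\beta w_e,\qquad \sum_e\pi_e\le2\beta^2,\qquad F\le2\beta^2. \tag{2}
$$

Also, $2F$ is an integer.

**Lemma 2.** *For every orientation $y$ and every linear order $\preceq$ on the edges,*

$$
\sum_e w_e\sum_{f\preceq e}w_fy_f+\sum_{e:\,y_e=\ell_e}\pi_e\;\ge\;F+\tfrac12\Delta(y).
$$

*Equality holds if $y_e$ is nondecreasing along $\preceq$.*

*Proof.* Write $x_j=x_j(y)$. Summing over ordered pairs of edges gives $\sum_jx_j^2=\sum_{e,f}w_ew_f\min\{y_e,y_f\}$. Therefore

$$
\sum_e w_e\sum_{f\preceq e}w_fy_f
\;\ge\;\sum_ew_e^2y_e+\sum_{f\prec e}w_ew_f\min\{y_e,y_f\}
\;=\;\tfrac12\sum_jx_j^2+\tfrac12\sum_ew_e^2y_e,
$$

with equality for a nondecreasing order. Moreover,

$$
\sum_{e:\,y_e=\ell_e}\pi_e=\sum_e\bigl(g_e(h_e)-g_e(y_e)\bigr)
=\sum_eg_e(h_e)-\sum_j\tau_jx_j-\tfrac12\sum_ew_e^2y_e .
$$

Adding the two displays and completing the square proves the lemma. ∎

### A.2 The network

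Set

$$
M=200\beta^3,\qquad \varepsilon=1/M,\qquad u=\beta\varepsilon,\qquad D=2M^3,\qquad X=D^2 .
$$

Note that $u\le1/200$. For every edge $e$, let

$$
d_e=Dw_e,\qquad
o_e=\left\lfloor\frac{Mw_e}{\pi_e}\right\rfloor,\qquad
p_e=\left\lceil\frac{d_e(1+\varepsilon w_e\ell_e)}{o_e}\right\rceil,\qquad
r_e=\left\lceil\frac{d_e(1+\varepsilon w_eh_e)}{o_e}\right\rceil .
$$

By (2), we have $2\le o_e\le2M$.

The network $G$ has $n=3m$ tensors, named $c_e,a_e,b_e$ for $e=1,\dots,m$. Its indices are as follows.

- For $e<m$, a bond of dimension $X$ joins $c_e$ to $c_{e+1}$.
- A bond of dimension $d_e$ joins $c_e$ to $a_e$.
- A bond of dimension $p_e$ joins $a_e$ to $b_e$.
- The tensor $a_e$ has an open index of dimension $o_e$, and $b_e$ has one of dimension $r_e$.

This is a tree, and every tensor has order at most three. All dimensions are at most $X$, which is polynomial in $\beta$. For the instances of Lemma 1, $\beta=O(n^2)$. We call $C=\{c_1,\dots,c_m\}$ the *core* and $\{a_e,b_e\}$ *branch $e$*. Put

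$$
N=\operatorname{size}(C)=\prod_ed_e,\qquad
K=XN+DN\bigl(W+\varepsilon F+\tfrac14\varepsilon\bigr),\qquad
K'=K+\tfrac14\varepsilon DN .
$$

These are integers, because $\varepsilon D=2M^2$ is divisible by 4 and $2F$ is an integer. They can be computed in polynomial time. By (2),

$$
K'\le XN+2\beta DN\le2XN. \tag{3}
$$

Define the *growth factors* $\rho_e(\ell_e)=o_ep_e/d_e$ and $\rho_e(h_e)=o_er_e/d_e$. For any $S\supseteq C$, the definition of size gives

$$
\operatorname{size}(S)=N\prod_e\gamma_e(S),\qquad
\gamma_e(S)=
\begin{cases}
1&\text{if } a_e\notin S,\ b_e\notin S,\\
\rho_e(\ell_e)&\text{if } a_e\in S,\ b_e\notin S,\\
\rho_e(h_e)&\text{if } a_e\in S,\ b_e\in S,\\
p_er_e&\text{if } a_e\notin S,\ b_e\in S.
\end{cases} \tag{4}
$$

**Lemma 3.** *For every edge $e$ and each $v\in\{\ell_e,h_e\}$:*

1. $1+\varepsilon w_ev\le\rho_e(v)\le1+\varepsilon w_ev+\varepsilon^2$;
2. $\varepsilon D\pi_e\le p_e\le(1+5u)\,\varepsilon D\pi_e$;
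3. $d_e,p_e,r_e\ge M^2$.

*Proof.* Rounding up raises $\rho_e(v)$ by at most $o_e/d_e\le2M/D=\varepsilon^2$. This proves part 1.

Next, $p_e\ge d_e/o_e\ge\varepsilon D\pi_e\ge\varepsilon D/2=M^2$. This is the lower bound in part 2. Part 3 follows because $r_e\ge p_e$ and $d_e\ge D$.

Finally, (2) gives $o_e\ge Mw_e/\pi_e-1\ge(1-2u)Mw_e/\pi_e$. Since $\varepsilon w_e\ell_e\le u\le 1/8$,

$$
p_e\le\frac{1+u}{1-2u}\,\varepsilon D\pi_e+1\le(1+4u)\,\varepsilon D\pi_e+1 .
$$

The upper bound in part 2 follows from $u\,\varepsilon D\pi_e\ge uM^2\ge1$. ∎

### A.3 Exact orientations give cheap orders

**Lemma 4.** *If an exact orientation exists, then $\mathrm{OPT}(G)\le K$.*

*Proof.* Let $y$ be exact, and let $\preceq$ sort the edges by nondecreasing $y_e$. We build a connected order in three phases.

*Phase 1: preparation.* Cut the core into two subpaths, each with at least four tensors. Contract each subpath one tensor at a time, starting from its outer end. Such a step involves two bonds of dimension $X$ and omits at least four of the bonds $d_e$. Its cost is therefore at most $X^2N/D^4=N$. Then contract the two halves with each other, at cost $XN$.

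For each $e$ with $y_e=h_e$, also contract $a_e$ with $b_e$. This costs

$$
d_e\,(o_ep_e)\,r_e\le3D\cdot6D\cdot6D\le D^8\le N .
$$

The total cost of the phase is at most $XN+2mN$.

*Phase 2: summing the bonds $d_e$.* Go through the edges in the order $\preceq$. Absorb $a_e$ into the set containing the core if $y_e=\ell_e$, and absorb $\{a_e,b_e\}$ otherwise. By (1) and (4), the step for $e$ costs

$$
DNw_e\prod_{f\preceq e}\rho_f(y_f).
$$

Let $\sigma_e=\varepsilon\sum_{f\preceq e}w_fy_f$. We have $\sigma_e\le u$ and $m\varepsilon^2\le u^2$. Lemma 3 and the bound $\exp(z)\le1+z+z^2$ for $0\le z\le1$ give

$$
\prod_{f\preceq e}\rho_f(y_f)\le\exp(\sigma_e+u^2)\le1+\sigma_e+5u^2 .
$$

So the phase costs at most $DN\bigl(W+\sum_ew_e\sigma_e+5\beta^3\varepsilon^2\bigr)$.

*Phase 3: summing the remaining bonds.* Absorb the tensors $b_e$ with $y_e=\ell_e$, in any order. Every set formed has size at most $N\exp(u+u^2)\le(1+2u)N$. By Lemma 3, the step for $e$ costs at most

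$$
(1+2u)(1+5u)\,\varepsilon DN\pi_e\le(1+8u)\,\varepsilon DN\pi_e .
$$

By (2), the phase costs at most $DN\bigl(\varepsilon\sum_{e:\,y_e=\ell_e}\pi_e+16\beta^3\varepsilon^2\bigr)$.

Add the three bounds and apply the equality case of Lemma 2 with $\Delta(y)=0$. The total is at most

$$
XN+2mN+DN\bigl(W+\varepsilon F+21\beta^3\varepsilon^2\bigr).
$$

We have $21\beta^3\varepsilon^2=\frac{21}{200}\varepsilon\le\frac18\varepsilon$ and $3m\le M^2/4=\frac18\varepsilon D$. Hence the total is at most $K-mN$. ∎

### A.4 Cheap orders give exact orientations

**Lemma 5.** *If $\mathrm{OPT}^*(G)<K'$, then an exact orientation exists.*

*Proof.* Take a contraction order of cost less than $K'$, possibly with outer products. Let $S_0$ be its lowest node containing all of $C$. Let $S_0\subset S_1\subset\dots\subset S_t=V$ be the path from $S_0$ to the root. We call the contraction that forms $S_i$ *step $i$*.

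*The core is assembled first.* Both children of $S_0$ meet $C$, and $C$ is connected. So step 0 sums a bond of dimension $X$ and costs at least $X\operatorname{size}(S_0)$.

Suppose that $S_0\ne C$. Every factor in (4) is at least 1, and by Lemma 3 some factor is at least $1+\varepsilon$. Step 0 then costs at least

$$
XN+\varepsilon XN=XN+2M^2DN,
$$

which exceeds $K'$ by (3). Thus $S_0=C$, and step 0 costs at least $XN$. By (3), each of the steps $1,\dots,t$ costs less than $2\beta DN$.

*Each later step meets one branch.* Note that $M^4=MD/2>2\beta D$. If some $S_i$ contained $b_e$ but not $a_e$, then (4) and Lemma 3 would give $\operatorname{size}(S_i)\ge M^4N$. Step $i$ would be too expensive. So $b_e\in S_i$ implies $a_e\in S_i$.

It follows that step $i\ge1$ sums a bond for every branch $e$ that meets $S_i\setminus S_{i-1}$. If it adds $a_e$, it sums the bond of dimension $d_e$. If it adds $b_e$ but not $a_e$, then $a_e\in S_{i-1}$, and it sums the bond of dimension $p_e$. Both dimensions are at least $M^2$, and $\operatorname{size}(S_i)\ge N$. A step meeting two branches would therefore cost at least $M^4N$, which is again too much.

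Hence each of the steps $1,\dots,t$ adds exactly $\{a_e\}$, $\{b_e\}$ or $\{a_e,b_e\}$ for some $e$, and $b_e$ is never added before $a_e$.

*The order defines an exact orientation.* Put $y_e=h_e$ if $a_e$ and $b_e$ are added in the same step, and $y_e=\ell_e$ otherwise. Let $\preceq$ be the order in which the tensors $a_e$ are added.

Suppose step $i$ adds $a_e$. Every $f\preceq e$ satisfies $\gamma_f(S_i)\ge1+\varepsilon w_fy_f$, whether or not $b_f$ has been added yet. So the step costs at least

$$
DNw_e\prod_{f\preceq e}(1+\varepsilon w_fy_f)\;\ge\; DNw_e\Bigl(1+\varepsilon\sum_{f\preceq e}w_fy_f\Bigr).
$$

For every $e$ with $y_e=\ell_e$, a separate step adds $b_e$. It costs at least $Np_e\ge\varepsilon DN\pi_e$. Summing over steps $0,\dots,t$ and applying Lemma 2, we find that the order costs at least

$$
XN+DN\bigl(W+\varepsilon F+\tfrac12\varepsilon\Delta(y)\bigr).
$$

This is less than $K'=XN+DN(W+\varepsilon F+\frac12\varepsilon)$. So $\Delta(y)<1$, and $y$ is exact. ∎

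### A.5 Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Membership in NP was noted in Section 2. The network $G$ and the integer $K$ are constructed in polynomial time, and $G$ has the stated form. By Lemmas 4 and 5,

$$
\begin{aligned}
\text{an exact orientation exists}&\;\Longrightarrow\;\mathrm{OPT}^*(G)\le\mathrm{OPT}(G)\le K,\\
\text{no exact orientation exists}&\;\Longrightarrow\;\mathrm{OPT}(G)\ge\mathrm{OPT}^*(G)\ge K'>K.
\end{aligned}
$$

Lemma 1 now gives NP-hardness of both problems. ∎

*Proof of Corollary 1.* By (3),

$$
\frac{K'-K}{K}\ge\frac{\varepsilon DN/4}{2XN}=\frac1{16M^4}.
$$

Run an FPTAS for either problem with relative error $1/(32M^4)$. It takes polynomial time, because $M$ is polynomially bounded. It returns an order of cost less than $K'$ if and only if an exact orientation exists. ∎

### A.6 Proof of Corollary 2

*Class 1.* Replace the core by a single tensor with bonds of dimensions $d_1,\dots,d_m$, and subtract $XN$ from both $K$ and $K'$. The new tree has depth two.

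The proof of Lemma 4 applies once the contractions inside the core are omitted. In the proof of Lemma 5, $S_0$ is now the new tensor and there is no step 0. The later steps still cost less than $2\beta DN$, so the rest of that proof is unchanged. The difference between the thresholds is the same as before and the thresholds are smaller. Thus the relative gap only increases.

*Class 2.* Turn the open index of each $a_e$ into a bond leading to a new leaf $a'_e$. Give $a'_e$ an open index, also of dimension $o_e$. All tensors still have order at most three, and only leaves carry open indices.

Contracting $a_e$ with $a'_e$ costs $d_e(o_ep_e)o_e\le3D\cdot6D\cdot2M\le N$. After these $m$ contractions we recover $G$. The order in Lemma 4 costs at most $K-mN$, so an exact orientation still gives a connected order of cost at most $K$.

Conversely, take any order for the new network. Delete the leaves $a'_e$, discard empty nodes and suppress nodes with one child. This gives an order for $G$. In the new network, every set containing $a_e$ has an index of dimension $o_e$, namely the new bond or the new open index. That index accounts for the open index of $a_e$ in $G$, and all other indices of $G$ are unaffected. So no remaining contraction becomes more expensive. By Lemma 5, an order of cost less than $K'$ yields an exact orientation.

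For both classes, the arguments of Appendix A.5 complete the proof. ∎

## B Proofs for Section 4 (Finding optimal contraction orders)

### B.1 Proof of Theorem 2

Call a leaf without open indices a *vector*. Its dimension is the dimension of its bond.

**Lemma 6.** *Let $v$ be a tensor, and let $U\neq\emptyset$ be the set of vectors adjacent to $v$. Suppose that every component of $G-v$, other than the members of $U$, carries an open index. Then some optimal connected order begins by absorbing the members of $U$ into $v$, in nonincreasing order of dimension.*

*Proof.* Let $s=\operatorname{size}(\{v\}\cup U)$. In a connected order, the first contraction involving a member of $U$ joins it to a set containing $v$.

Suppose $v$ has absorbed only members of $U$, and the dimensions of the remaining members have product $\alpha\ge2$. Absorbing these one at a time costs $s(\alpha_1+\dots+\alpha_j)$. Here $\alpha_i$ is the product remaining before the $i$th absorption, so $\alpha_1=\alpha$, $\alpha_{i+1}\le\alpha_i/2$ and $\alpha_j\ge2$. Since $\alpha_i\le2(\alpha_i-\alpha_{i+1})$ for $i<j$,

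$$
s(\alpha_1+\dots+\alpha_j)\le s(2\alpha-\alpha_j)\le s(2\alpha-2). \tag{5}
$$

Take an optimal connected order. We first show that $\{v\}\cup U$ may be assumed to be one of its nodes. This is clear if $V=\{v\}\cup U$. Otherwise, consider the lowest node that contains both $v$ and a tensor outside $\{v\}\cup U$. Let $P\ni v$ and $Q$ be its children. Then $P\subseteq\{v\}\cup U$. If equality holds, we are done.

If not, let $\alpha\ge2$ be the product of the dimensions of the vectors in $U\setminus P$. The connected set $Q$ lies in a component of $G-v$ that carries an open index. Let $\eta$ be the product of the dimensions of the indices of $Q$ other than its bond to $v$. Either $Q$ is the whole component and has an open index, or $Q$ has a bond to the rest of the component. In both cases $\eta\ge2$. The contraction of $P$ with $Q$ costs $s\alpha\eta$.

Modify the order so that $P$ absorbs $U\setminus P$ just before this contraction, and delete the later absorptions of these vectors. By (5), the new steps and the contraction with $Q$ together cost at most

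$$
s(2\alpha-2)+s\eta\le s\alpha\eta,
$$

where the inequality is $(\alpha-1)(\eta-2)\ge0$. Every other remaining contraction involves a subset of its former indices. So the modified order is optimal and has $\{v\}\cup U$ as a node.

Below this node, absorbing the vectors in nonincreasing order of dimension minimizes all the products $\alpha_i$ simultaneously. ∎

*Proof of Theorem 2.* Suppose first that $G$ has an open index. Root the tree at a tensor that carries one.

If there is a vector, choose a deepest one and let $v$ be its parent. A child subtree of $v$ without open indices must be a single vector, since otherwise it would contain a deeper vector. If $v$ is not the root, the component of $G-v$ above $v$ contains the root. Hence Lemma 6 applies to $v$.

Perform the prescribed contractions and replace $\{v\}\cup U$ by one tensor. This does not increase the number of tensors with open indices. By Lemma 6, any optimal order for the smaller network extends to an optimal order for $G$. Repeat until no vector is left.

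The remaining network is a single tensor or a tree with at most $k$ leaves. Every connected subset of such a tree spans a subtree with at most $k$ leaves and is determined by those leaves. So there are at most $n^k$ nonempty connected subsets. For a connected set $S$ and a bond $e$ inside it, let $S'_e$ and $S''_e$ be the two components of $S-e$. The least cost $f(S)$ of forming $S$ is zero for singletons, and otherwise satisfies

$$
f(S)=\min_{e\text{ inside }S}\bigl\{\dim(e)\operatorname{size}(S)+f(S'_e)+f(S''_e)\bigr\}.
$$

All numbers have polynomial length. Evaluating the recurrence and recording the minimizers gives an optimal order within the stated time.

If $G$ has no open index, try each bond $e$ as the last one summed. The final contraction costs $\dim(e)$. Each side of $e$ is a network whose only open index is $e$, and is solved in polynomial time as above. ∎

### B.2 Proof of Proposition 1

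In an order of cost at most $K$, every internal node $S$ has $\operatorname{size}(S)\le K$. All dimensions are at least 2, so at most $\log_2K$ bonds leave $S$. A subset of a tree is determined, up to complementation, by the bonds that leave it. Including the singletons, there are therefore at most $n+2n^{\log_2K}$ candidate nodes, and they can be listed in polynomial time per candidate.

Process the candidates by increasing cardinality. For each one, compute the least cost of forming it by trying all partitions into two smaller candidates, with value $\infty$ if there is none. For $\mathrm{OPT}$, use only connected candidates. The answer is yes exactly when the value obtained for $V$ is at most $K$. ∎
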